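# Levi-Civita uniqueness for pseudo-Riemannian calculi by polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnlind and Wilson proved that a real metric calculus over a noncommutative $*$-algebra has at most one real, metric, torsion-free connection. We prove this in full generality with two displayed identities: a three-term formula determines $\nabla_x\varphi(x)$, and polarization determines the rest. We also give short proofs of their other two principal results, the symmetries of the curvature and the computation of the curvature of the noncommutative 3-sphere. No result from the literature is used in the proofs.

## 1. The theorem and previous work

The definitions are those of [AW]. Let $\mathcal A$ be a unital complex $*$-algebra. Let $\mathfrak g$ be a real Lie algebra of derivations of $\mathcal A$ that are hermitian, meaning $x(a^*)=x(a)^*$. A *metric* on a right $\mathcal A$-module $M$ is a biadditive map $h:M\times M\to\mathcal A$ such that

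$$h(U,Va)=h(U,V)a,\qquad h(U,V)^*=h(V,U),$$

and such that $h(U,M)=0$ implies $U=0$.

Let $\varphi:\mathfrak g\to M$ be $\mathbb R$-linear. **For $x,y,z,w\in\mathfrak g$ we write $X,Y,Z,W$ for their images under $\varphi$.** These data form a *real metric calculus* if $\varphi(\mathfrak g)$ generates $M$ and every $h(X,Y)$ is hermitian.

A *connection* is a map $\nabla:\mathfrak g\times M\to M$ that is $\mathbb R$-linear in the first variable, additive in the second, and satisfies the Leibniz rule $\nabla_x(Ua)=(\nabla_xU)a+U\,x(a)$. It makes the calculus *pseudo-Riemannian* if it is metric, torsion-free and real:

- **(M)** $\;x\,h(U,V)=h(\nabla_xU,V)+h(U,\nabla_xV)$;
- **(T)** $\;\nabla_xY-\nabla_yX=\varphi[x,y]$;
- **(R)** $\;h(\nabla_xY,Z)=h(Z,\nabla_xY)$, that is, this element is hermitian.

**Theorem 1** ([AW, Theorem 3.4]). *A real metric calculus has at most one connection satisfying (M), (T) and (R).*

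The module need not be projective or finitely generated, $h$ need not be positive or invertible, and $\varphi$ need not be injective.

### Known proofs

I know of two proofs in this generality, both in [AW].

1. The first subtracts two connections, transfers the axioms to their difference $\alpha$, and moves the arguments of $h(\alpha_xY,Z)$ through all six orders.
2. The second derives the six-term Koszul formula by combining three permuted copies of (M) [AW, Proposition 3.5]. Rosenberg had used this method for noncommutative tori [R, Theorem 2.1].

The later papers [AT], [T] and [FMR] quote the theorem from [AW]. The uniqueness theorems of [BGL] and [MR] concern bimodules of differential forms with additional structure, which is not assumed here.

### What is new

The contribution is the proofs; the results are those of Arnlind and Wilson.

- Section 2 proves Theorem 1 using one connection and two derivations. It needs no difference tensor, no cycling of three arguments, and no Koszul formula.
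- Section 3 applies the same device, setting two variables equal, to the pair symmetry of the curvature. It uses the Bianchi identity once, where [AW] uses it four times.
- Section 4 obtains the entire curvature operator of the 3-sphere from one identity. This replaces the componentwise Koszul checks and curvature computations of [AW], as well as its comparison theory for pseudo-inverses.

The idea of Section 2 comes from classical geometry, where a torsion-free connection is determined by its geodesic spray (Ambrose, Palais and Singer [APS]). On a manifold, identity (1) below is the familiar diagonal case of Koszul's formula. The observation here is that (1) can be proved directly and that it suffices, although there are no points or geodesics and $\mathfrak g$ is not an $\mathcal A$-module.

## 2. Proof of Theorem 1

By (M) and (R), $h(X,\nabla_yX)=\tfrac12\,y\,h(X,X)$. Hence, by (M) and then (T),

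$$
\begin{aligned}
h(\nabla_xX,Y)&=x\,h(X,Y)-h(X,\nabla_xY)\\
&=x\,h(X,Y)-\tfrac12\,y\,h(X,X)-h(X,\varphi[x,y]).
\end{aligned}\tag{1}
$$

The last line does not involve $\nabla$. Since the elements $Y$ generate $M$ and $h$ is nondegenerate, it determines $Q(x):=\nabla_xX$. By additivity and (T),

$$2\nabla_xY=Q(x+y)-Q(x)-Q(y)+\varphi[x,y].\tag{2}$$

So $\nabla_x$ is determined on the generators $Y$, and by the Leibniz rule on all of $M$. $\qquad\blacksquare$

### Comparison

The table counts the applications of the axioms in each proof as written.

| Proof | Connections | Independent derivations | (M) | (T) | (R) |
|---|---|---|---|---|---|
| Difference argument [AW] | 2 | 3 | 3 | 3 | 1 |
| Koszul argument [AW] | 1 | 3 | 3 | 3 | 3 |
| Above | 1 | 2 | 2 | 2 | 1 |

The first row omits the preliminary transfer of the axioms to $\alpha$. None of its six relations from (M) and (T) can simply be deleted: they link the six permuted values of $h(\alpha_xY,Z)$ in a hexagon, and any five of these linear equations have a nonzero solution. Repeating a variable turns the hexagon into a short path ending at the known quantity $h(X,\nabla_yX)$.

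The earlier proofs were already elementary, so the saving is modest in absolute terms. The present proof nevertheless keeps the main advantage of the Koszul argument, since (1) and (2) give the connection explicitly. Expanding them would recover Koszul's formula, but uniqueness does not require that expansion.

## 3. Symmetries of the curvature

Put $R(x,y)=\nabla_x\nabla_y-\nabla_y\nabla_x-\nabla_{[x,y]}$. Following [AW], a pseudo-Riemannian calculus is called *real* if, in addition to (R), every $h(\nabla_x\nabla_yZ,W)$ is hermitian.

**Theorem 2** ([AW, Proposition 4.5]). *In a real pseudo-Riemannian calculus:*

- (a) $R(x,y)=-R(y,x)$;
- (b) $h(Z,R(x,y)W)=-h(W,R(x,y)Z)$;
- (c) $R(x,y)Z+R(y,z)X+R(z,x)Y=0$;
- (d) $h(X,R(z,w)Y)=h(Z,R(x,y)W)$.

The arguments for (a)–(c) are the standard ones and are included for completeness. The deduction of (d) is elementary multilinear algebra, for which I claim no priority.

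*Proof.* Part (a) is immediate from the definition.

For (b), apply $xy-yx-[x,y]=0$ to $h(W,Z)$ and expand by (M). The mixed terms cancel, leaving

$$h(R(x,y)W,Z)+h(W,R(x,y)Z)=0.$$

The first term is hermitian, so it equals $h(Z,R(x,y)W)$.

For (c), regroup the cyclic sum, then use (T) twice and the Jacobi identity:

$$\sum_{\rm cyc}R(x,y)Z=\sum_{\rm cyc}\big(\nabla_x\varphi[y,z]-\nabla_{[y,z]}X\big)=\sum_{\rm cyc}\varphi[x,[y,z]]=0.$$

For (d), let $D(x,y,z,w)$ be the left side minus the right side. It is additive in each variable. By (a) and (b), it is skew in slots $1,2$ and in slots $3,4$. Setting $z=x$ and using (a), (c) and (b) in turn gives

$$D(x,y,x,w)=h\big(X,\;R(x,w)Y+R(y,x)W\big)=-h\big(X,R(w,y)X\big)=0.$$

So $D$ is also skew in slots $1,3$, and hence totally skew. Exchanging the two pairs is an even permutation, so it preserves $D$. By the definition of $D$, it also negates $D$. Thus $D=0$. $\qquad\blacksquare$

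## 4. The noncommutative 3-sphere

We define the connection by projection, as in Gauss's theory of hypersurfaces. Projected connections are standard in noncommutative geometry; see [A], and see [NS] for the 3-sphere as a hypersurface in a different framework. Arnlind and Wilson identify their connection with the projected one after computing its curvature [AW, Section 6.3]. Starting from the projection removes most of the computation.

### The calculus

Let $q=e^{2\pi i\theta}$ with $\theta\in\mathbb R$. The unital $*$-algebra $\mathcal A=S^3_\theta$ has generators $\zeta,\omega$ (called $Z,W$ in [AW]) and relations

$$\omega\zeta=q\zeta\omega,\qquad \omega^*\zeta=\bar q\zeta\omega^*,\qquad s:=\zeta\zeta^*=\zeta^*\zeta,\qquad t:=\omega\omega^*=\omega^*\omega,\qquad s+t=1.$$

The elements $s,t$ are central and hermitian.

**Lemma 3.** *Neither $s$ nor $t$ is a zero divisor.*

*Proof.* By the relations, every $a\in\mathcal A$ is a finite sum $\sum_{j,k\in\mathbb Z}\zeta^{(j)}\omega^{(k)}p_{jk}(s)$. Here the $p_{jk}$ are polynomials, and a negative exponent denotes a power of the adjoint. For $0<r<1$, the formulas

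$$\zeta e_{jk}=\sqrt r\,e_{j+1,k},\qquad \omega e_{jk}=\sqrt{1-r}\;q^je_{j,k+1}$$

define a $*$-representation on $\ell^2(\mathbb Z^2)$ in which $s$ and $t$ are nonzero scalars. If $sa=0$ or $ta=0$, then for every such $r$,

$$0=ae_{00}=\sum_{j,k} r^{|j|/2}(1-r)^{|k|/2}p_{jk}(r)\,e_{jk}.$$

So every $p_{jk}$ is zero, and $a=0$. $\qquad\blacksquare$

Let $\mathfrak g$ be the real span of the hermitian derivations

$$\partial_1:(\zeta,\omega)\mapsto(i\zeta,0),\qquad \partial_2:(\zeta,\omega)\mapsto(0,i\omega),\qquad \partial_3:(\zeta,\omega)\mapsto(\zeta t,-\omega s).$$

Each multiplies the generators and their adjoints by central elements, so it respects the commutation relations. Each also respects $s+t=1$, because $\partial_1,\partial_2$ kill $s,t$ and $\partial_3s=2st=-\partial_3t$. The three derivations commute on the generators, and hence everywhere.

Give $\mathcal A^4$ the form $h(U,V)=\sum_iU_i^*V_i$, and let $\mathfrak g$ act entrywise. Write $\operatorname{Re}a=(a+a^*)/2$ and $\operatorname{Im}a=(a-a^*)/2i$. Define

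$$F_1=(\operatorname{Re}\zeta,\operatorname{Im}\zeta,0,0),\qquad F_2=(0,0,\operatorname{Re}\omega,\operatorname{Im}\omega),\qquad N=F_1+F_2.$$

Put $\varphi(x)=xN$, and let $M$ be the submodule generated by the vectors $E_a=\varphi(\partial_a)$:

$$E_1=(-\operatorname{Im}\zeta,\operatorname{Re}\zeta,0,0),\qquad E_2=(0,0,-\operatorname{Im}\omega,\operatorname{Re}\omega),\qquad E_3=F_1t-F_2s.$$

Since $\zeta$ and $\omega$ are normal, $F_1,E_1,F_2,E_2$ are mutually orthogonal, with squared lengths $s,s,t,t$. Therefore

$$h(N,N)=1,\qquad h(N,M)=0,\qquad (h_{ab}):=\big(h(E_a,E_b)\big)=\operatorname{diag}(s,t,st).$$

By Lemma 3, if $\sum_aE_aU^a$ is orthogonal to every $E_b$, then all $U^a$ vanish. So the $E_a$ are a basis of $M$, and $h$ is a metric on $M$. This is the real metric calculus of [AW, Section 6.2].

### Its curvature

We recall the definition of scalar curvature from [AW], summing over repeated indices. A *pseudo-inverse* of $(h_{ab})$ is a pair $(\hat h^{ab},H)$, where $H$ is hermitian and not a zero divisor, such that

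$$\hat h^{ab}h_{bc}=h_{cb}\hat h^{ba}=\delta^a_cH.$$

In our case $(\operatorname{diag}(t,s,1),\,st)$ is one. Put $R_{abcd}=h(E_a,R(\partial_c,\partial_d)E_b)$. A *scalar curvature* with respect to a pseudo-inverse is an element $S\in\mathcal A$ with $\hat h^{ab}R_{acbd}\hat h^{cd}=HSH$.

**Theorem 4** ([AW, Propositions 6.5 and 6.6]). *This calculus has exactly one connection satisfying (M), (T) and (R). It is given by the table below, and the resulting pseudo-Riemannian calculus is real. Its curvature is*

$$R(x,y)U=X\,h(Y,U)-Y\,h(X,U).\tag{3}$$

*Its scalar curvature is $6$ with respect to every pseudo-inverse.*

*Proof.* Let $PU=U-N\,h(N,U)$. This map is $\mathcal A$-linear and self-adjoint, fixes $M$ pointwise, and kills $N$. Also $PF_1=E_3$ and $PF_2=-E_3$. For $U\in M$ define

$$\nabla_xU=P(xU).$$

Since $\partial_aE_b=\partial_a\partial_bN$ is symmetric in $a,b$, the following table lists all the values on the basis.

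| $(a,b)$ | $\partial_aE_b$ | $\nabla_{\partial_a}E_b$ |
|---|---|---|
| $(1,1)$ | $-F_1$ | $-E_3$ |
| $(2,2)$ | $-F_2$ | $E_3$ |
| $(1,2)$ | $0$ | $0$ |
| $(1,3)$ | $E_1t$ | $E_1t$ |
| $(2,3)$ | $-E_2s$ | $-E_2s$ |
| $(3,3)$ | $F_1t^2+F_2s^2-2Nst$ | $E_3(t-s)$ |

*The axioms.* The Leibniz rule holds because $P$ is $\mathcal A$-linear. The table then shows that $\nabla$ takes values in $M$, so it is a connection. Condition (M) holds because $h(\nabla_xU,V)=h(xU,V)$ for $U,V\in M$. Condition (T) is the image under $P$ of $xyN-yxN=[x,y]N$.

Let $L$ be the $\mathbb R[s]$-span of the $E_a$. It contains $\varphi(\mathfrak g)$. It is stable under every $\nabla_x$, by the table and because $\mathfrak g$ preserves $\mathbb R[s]$. Since $h(L,L)\subseteq\mathbb R[s]$ consists of hermitian elements, both (R) and the second-order reality condition hold. Uniqueness follows from Theorem 1.

*Curvature.* For $U\in M$, differentiating $h(N,U)=0$ gives $h(N,yU)=-h(Y,U)$. Thus $\nabla_yU=yU+N\,h(Y,U)$. Apply $x$ and then $P$, using $xN=X$ and $PN=0$:

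$$\nabla_x\nabla_yU=P(xyU)+X\,h(Y,U).$$

Antisymmetrizing in $x,y$ and subtracting $\nabla_{[x,y]}U=P([x,y]U)$ gives (3).

*Scalar curvature.* By (3), $R_{acbd}=h_{ab}h_{dc}-h_{ad}h_{bc}$. In particular, $R_{1212}=st$, $R_{1313}=s^2t$ and $R_{2323}=st^2$. For any pseudo-inverse, the symmetry of $(h_{ab})$ gives $\hat h^{ab}h_{ab}=3H$. Hence

$$\hat h^{ab}R_{acbd}\hat h^{cd}=(3H)(3H)-\hat h^{ab}h_{ad}\,\delta^d_bH=6H^2.$$

As $H$ is not a zero divisor, the equation $HSH=6H^2$ has the unique solution $S=6$. $\qquad\blacksquare$
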